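\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[a4paper, margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\efact}{\varepsilon_{\mathrm{fact}}}

\title{A pair-counting proof of the factorization error formula\\ for tau-leaping in masked discrete diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A masked diffusion sampler that draws several tokens independently in one step ignores the dependence between them. Secchi and Zanella showed that, for tau-leaping, the resulting factorization error is exactly a weighted integral of a dependence density $\rho$.

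We give a two-step proof of their theorem, in full generality and starting from the definitions. Attach a uniform clock to each coordinate. By the chain rule, the error is a sum of conditional mutual informations, one for each pair of clocks that ring in the same step. Conditioning on the earlier clock of a pair then gives the formula: the weight is the probability that the later clock rings before the step ends, and $\rho$ is, up to normalization, the mean cost of the pair. The proof needs no information-profile representation, no order statistics and no differentiation.
\end{abstract}

\section{Introduction}

Masked diffusion models \citep{austin2021,campbell2022} produce a sample from a law $\pi$ on sequences of $N$ tokens by filling in an initially blank sequence. The tau-leaping sampler does so in $K$ steps. It follows a schedule $\beta=(\beta_0,\dots,\beta_K)$, where $\beta_k$ is the probability that a given position has been filled after $k$ steps. The tokens of one step are drawn independently given the earlier ones, so the sampler is in general inexact even when it knows every one-coordinate conditional of $\pi$. The \emph{factorization error} $\efact$ measures this loss.

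The main theorem of \citet{secchi2026} is the identity
\[
\efact(\beta)=N\sum_{k=1}^K\int_{\beta_{k-1}}^{\beta_k}(\beta_k-u)\,\rho(u)\,du,
\]
where $\rho$ is a polynomial built from the pairwise conditional mutual informations of $\pi$. Their optimality equations, error bounds and scaling limits are deduced from it. This note concerns the proof of the identity.

\paragraph{Contribution}
We prove the identity (Theorem~\ref{thm:main}) by linearity of expectation over pairs of coordinates. The only information-theoretic input is the chain rule for entropy. The existing proofs first express the error through an auxiliary entropy profile, discrete or continuous, and then transform that expression until $\rho$ and the weight $\beta_k-u$ emerge. Here there is no auxiliary profile, and both factors are read off from a single conditioning. The same argument recovers the discrete representation from which the original proof starts, and it allows each coordinate to have its own schedule (Propositions~\ref{prop:fixed} and~\ref{prop:coordinate}).

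\paragraph{Related work}
The proof of \citet{secchi2026} rests on a formula for given block sizes, due to \citet{lavenant2025} and \citet{chen2025}, which it averages with the help of uniform order statistics. Independently, \citet{wainwright2026} obtains an exact one-step formula by differentiating the information gained along the reveal process. Both papers realize the sampler through independent uniform variables, as we do. Remark~\ref{rem:comparison} compares the arguments. Time integrals of pairwise conditional mutual informations also govern the bounds of \citet{dmitriev2026}, which are proved on path space.

The tools we use are known. Telescoping a conditional entropy into conditional mutual informations is the mechanism of the pinning lemma \citep{montanari2008,raghavendra2012}, which \citet{anari2024} apply to parallel sampling. The resulting expansion of a block's error into pairs is used, for instance, by \citet{wu2026}. For Markov chains, \citet{baule2026} expands each block from left to right and averages pair by pair. Ordering indices by uniform times and conditioning on one of them is the idea behind the integral formula of \citet{owen1972} for the Shapley value, and \citet[Section~2.2]{huang2026} combine it with the chain rule to study sequential finite-window samplers. What we add is the observation that, if the pair expansion is taken in the order of the very clocks that define the blocks, its expectation is already the desired formula. We are not aware of an earlier proof along these lines.

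\paragraph{Organization}
Section~\ref{sec:background} defines the sampler and its error. Section~\ref{sec:main} states the theorem and discusses its proof, and Section~\ref{sec:planners} treats two other ways of choosing the blocks. The whole proof of the theorem is in Appendix~\ref{app:main}. Appendix~\ref{app:planners} contains the proofs for Section~\ref{sec:planners}.

\paragraph{Notation.}
We fix $N\ge2$, a finite set $\x$ and an arbitrary law $\pi$ on $\x^N$, not necessarily of full support. Let $X=(X^1,\dots,X^N)\sim\pi$, and write $X^A=(X^a)_{a\in A}$ for $A\subseteq[N]:=\{1,\dots,N\}$. Entropy is denoted by $H$, and conditional mutual information is
\begin{equation}\label{eq:cmi}
I(X^a;X^b\mid X^A)=H(X^b\mid X^A)-H(X^b\mid X^{A\cup\{a\}}).
\end{equation}
These quantities are always computed under $\pi$ with the indices held fixed. When $a$, $b$ or $A$ is random, they are random variables, and $\E$ averages over the indices.

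\section{Tau-leaping and its factorization error}\label{sec:background}

\subsection{The random ordered partition}

Let $0=\beta_0\le\beta_1\le\dots\le\beta_K=1$ and $q_k:=(\beta_k-\beta_{k-1})/(1-\beta_{k-1})$. At step $k$ the sampler reveals a block $z_k\subseteq[N]$, and we write $z_{<k}:=z_1\cup\dots\cup z_{k-1}$. In Algorithm~2 of \citet{secchi2026}, if $r$ coordinates remain, one draws $s\sim\mathrm{Bin}(r,q_k)$ and takes for $z_k$ a uniform $s$-element subset of them. A given subset of size $s$ thus has probability $q_k^s(1-q_k)^{r-s}$. In other words, \emph{given the earlier blocks, the remaining coordinates join $z_k$ independently with probability $q_k$}.

The result is an ordered partition $z=(z_1,\dots,z_K)$ of $[N]$, with empty blocks allowed, whose law we call $\nu^\beta$. If $\beta_{k-1}=1$, no coordinate remains and $q_k$ need not be defined.

\subsection{Factorization error}

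With exact predictors, the tokens of $z_k$ are drawn from the product of the conditionals $\pi_b(\cdot\mid x^{z_{<k}})$, $b\in z_k$, in place of their joint conditional law. For a fixed partition $z$, the cost of this substitution at step $k$ is
\begin{equation}\label{eq:block}
\begin{aligned}
e_k(z)&:=\E_{x\sim\pi}\log\frac{\pi(x^{z_k}\mid x^{z_{<k}})}{\prod_{b\in z_k}\pi_b(x^b\mid x^{z_{<k}})}\\
&\phantom{:}=\sum_{b\in z_k}H(X^b\mid X^{z_{<k}})-H(X^{z_k}\mid X^{z_{<k}}).
\end{aligned}
\end{equation}
The factorization error is
\begin{equation}\label{eq:efact}
\efact(\beta):=\sum_{k=1}^K\E_{z\sim\nu^\beta}[e_k(z)].
\end{equation}
It is the average over $z$ of the Kullback--Leibler divergence from $\pi$ to the law of the output given $z$. By convexity, it bounds the divergence from $\pi$ to the law of the output.

\section{Dependence densities and pairs of clocks}\label{sec:main}

We recall the function of $\pi$ that enters the formula.

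\begin{definition}[Dependence density; \citealp{secchi2026}]\label{def:rho}
Let $\sigma$ be a uniform permutation of $[N]$ and $\sigma_{\le m}:=\{\sigma_1,\dots,\sigma_m\}$. For $m=0,\dots,N-2$ and $u\in[0,1]$, set
\begin{align}
\iota(m)&:=\E\bigl[I(X^{\sigma_{m+1}};X^{\sigma_{m+2}}\mid X^{\sigma_{\le m}})\bigr],\nonumber\\
\rho(u)&:=(N-1)\sum_{m=0}^{N-2}\binom{N-2}{m}u^m(1-u)^{N-2-m}\,\iota(m).\label{eq:rho}
\end{align}
\end{definition}

The following is Theorem~1 of \citet{secchi2026}, stated also for each step separately. We prove it in Appendix~\ref{app:main}.

\begin{theorem}[Integral formula for $\efact$]\label{thm:main}
For every $\pi$, every schedule $\beta$ and every $k=1,\dots,K$,
\begin{equation}\label{eq:onestep}
\E_{z\sim\nu^\beta}[e_k(z)]=N\int_{\beta_{k-1}}^{\beta_k}(\beta_k-u)\,\rho(u)\,du.
\end{equation}
Consequently,
\[
\efact(\beta)=N\sum_{k=1}^K\int_{\beta_{k-1}}^{\beta_k}(\beta_k-u)\,\rho(u)\,du.
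\]
\end{theorem}

The proof gives a meaning to each factor. Let coordinate $a$ carry a clock that rings at a uniform time $U_a$, and reveal it at step $k$ if $U_a\in(\beta_{k-1},\beta_k]$. An exact sampler running in clock order would let each token $b$ see all the earlier ones. Tau-leaping hides from $b$ the earlier tokens $a$ of its own step, and pays one conditional mutual information for each such pair $(a,b)$. The integrand of \eqref{eq:onestep} is then
\[
\underbrace{N(N-1)\vphantom{\Big|}}_{\text{pairs }(a,b)}
\ \times\
\underbrace{du\vphantom{\Big|}}_{a\text{ rings at }u}
\ \times\
\underbrace{(\beta_k-u)\vphantom{\Big|}}_{b\text{ rings in }(u,\beta_k]}
\ \times\
\underbrace{\rho(u)/(N-1)\vphantom{\Big|}}_{\text{mean cost of the pair}}.
\]

\begin{remark}[Comparison with earlier proofs]\label{rem:comparison}
\citet[Appendix~B]{secchi2026} index the terms of the error by their \emph{rank} in the reveal order, through the cited formula for given block sizes. They must then compute, for each rank, the expected number of later ranks in the same block. This takes the multinomial law of the block sizes, the Beta law of an order statistic, the conditional law of the larger order statistics, and a Beta-function identity. We index the terms by the \emph{labels} of the two coordinates. Labelled clocks are independent, so that computation disappears, and the formula for given block sizes is not needed.

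\citet[Section~6.1.2]{wainwright2026} works with the information revealed by time $u$, which in our notation is $\mathcal H(u)=\E[H(X^{\{c\,:\,U_c\le u\}})]$. He identifies its derivative by a first-order expansion, relates the one-step divergence to this derivative and to the increment of $\mathcal H$, and applies the fundamental theorem of calculus and Fubini's theorem. To reach Theorem~\ref{thm:main} from there, one also needs $\mathcal H''=-N\rho$ \citep[Appendix~D]{secchi2026}. Even when shortened to a Taylor expansion of $\mathcal H$, this route has to compute two derivatives and match the first with the sampler and the second with $\rho$. Our proof never introduces $\mathcal H$, and its only integral is the average over one clock.
\end{remark}

\section{Other planners}\label{sec:planners}

The expansion into pairs holds for each fixed configuration of distinct clocks, so it applies to other laws of $z$. In this section $\efact$ is defined by \eqref{eq:efact}, with the stated law in place of $\nu^\beta$. Neither result is used in the proof of Theorem~\ref{thm:main}.

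The first is the formula of \citet{lavenant2025} and \citet{chen2025}.

\begin{proposition}[Given block sizes]\label{prop:fixed}
Fix integers $0=C_0\le\dots\le C_K=N$, and let $z_k=\{\sigma_n:C_{k-1}<n\le C_k\}$ for a uniform permutation $\sigma$. Then
\[
\efact=\sum_{k=1}^K\ \sum_{m=C_{k-1}}^{C_k-2}(C_k-m-1)\,\iota(m).
\]
\end{proposition}

If the coordinates follow different schedules, the reveal order need not be uniform, and Proposition~\ref{prop:fixed} cannot serve as a starting point. Counting pairs still works.

\begin{proposition}[Coordinate-dependent schedules]\label{prop:coordinate}
Fix $0=t_0<\dots<t_K=1$ and increasing $\mathcal C^1$ bijections $F_1,\dots,F_N$ of $[0,1]$. Place the coordinates in blocks independently, with $a\in z_k$ with probability $F_a(t_k)-F_a(t_{k-1})$. Let $R_t$ contain each $c\in[N]$ independently with probability $F_c(t)$. Then
\[
\efact=\sum_{k=1}^K\sum_{a\ne b}\int_{t_{k-1}}^{t_k}\bigl(F_b(t_k)-F_b(t)\bigr)\,
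\E\bigl[I(X^a;X^b\mid X^{R_t\setminus\{a,b\}})\bigr]\,F_a'(t)\,dt,
\]
where the inner sum is over ordered pairs.
\end{proposition}

\appendix

\section{Proof of Section \ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let the clocks $U_1,\dots,U_N$ be independent and uniform on $(0,1)$, and set
\[
z_k:=\{a:\beta_{k-1}<U_a\le\beta_k\},\qquad S_a:=\{c:U_c<U_a\}.
\]
Given $z_1,\dots,z_{k-1}$, the remaining clocks are independent and uniform on $(\beta_{k-1},1)$, so their coordinates join $z_k$ independently with probability $q_k$. Hence $z\sim\nu^\beta$.

\emph{Step 1: expanding a block into pairs.}
Fix the clocks, which are almost surely distinct. The chain rule in clock order gives $H(X^{z_k}\mid X^{z_{<k}})=\sum_{b\in z_k}H(X^b\mid X^{S_b})$. By \eqref{eq:block},
\begin{equation}\label{eq:pairs}
e_k(z)=\sum_{b\in z_k}\Bigl[H(X^b\mid X^{z_{<k}})-H(X^b\mid X^{S_b})\Bigr]
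=\sum_{\substack{a,b\in z_k\\ U_a<U_b}}I(X^a;X^b\mid X^{S_a}).
\end{equation}
For the last equality, pass from $z_{<k}$ to $S_b$ by adding, in clock order, the coordinates $a\in z_k$ with $U_a<U_b$. Just before $a$ is added the current set is $S_a$, so by \eqref{eq:cmi} the conditional entropy of $X^b$ drops by $I(X^a;X^b\mid X^{S_a})$.

\emph{Step 2: averaging one pair.}
Now let $(a,b)$ be a uniform ordered pair of distinct coordinates, independent of the clocks. By \eqref{eq:pairs},
\[
\E[e_k(z)]=N(N-1)\,\E\Bigl[\mathbf 1\{\beta_{k-1}<U_a<U_b\le\beta_k\}\,I(X^a;X^b\mid X^{S_a})\Bigr].
\]
The variables $U_a$, $U_b$ and $(a,b)$ are independent and uniform. Given $U_a=u\in(\beta_{k-1},\beta_k)$, the indicator equals one with probability $\beta_k-u$. Given this event as well, $(a,b)$ is still uniform, and $S_a$ omits $a,b$ and contains each other coordinate independently with probability $u$. Thus $|S_a|\sim\mathrm{Bin}(N-2,u)$, and given $|S_a|=m$ the triple $(S_a,a,b)$ is uniform, that is, distributed as $(\sigma_{\le m},\sigma_{m+1},\sigma_{m+2})$. By Definition~\ref{def:rho}, the mutual information therefore has conditional mean $\rho(u)/(N-1)$. Integrating over $u$,
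\[
\E[e_k(z)]=N(N-1)\int_{\beta_{k-1}}^{\beta_k}(\beta_k-u)\,\frac{\rho(u)}{N-1}\,du.
\]
This is \eqref{eq:onestep}, and summing over $k$ completes the proof.
\end{proof}

\section{Proofs of Section \ref{sec:planners}}\label{app:planners}

Identity \eqref{eq:pairs} uses only that the clocks are distinct and that earlier blocks have smaller clocks. It is therefore available in both proofs below.

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Apply \eqref{eq:pairs} with $U_{\sigma_n}=n/N$. The pairs of block $k$ are $(\sigma_{m+1},\sigma_n)$ with $C_{k-1}\le m$ and $m+2\le n\le C_k$, and the conditioning set is $\sigma_{\le m}$. The triple $(\sigma_{\le m},\sigma_{m+1},\sigma_n)$ has the law of $(\sigma_{\le m},\sigma_{m+1},\sigma_{m+2})$, so the corresponding term has mean $\iota(m)$. For each $m$ there are $C_k-m-1$ values of $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coordinate}]
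Take independent clocks $U_a$ with distribution functions $F_a$. Then $z_k:=\{a:t_{k-1}<U_a\le t_k\}$ defines a partition with the stated law. Fix $a\ne b$ and condition on $U_a=t\in(t_{k-1},t_k)$. The pair $(a,b)$ occurs in \eqref{eq:pairs} with probability $F_b(t_k)-F_b(t)$, and given that it occurs, $S_a$ has the law of $R_t\setminus\{a,b\}$. Integrating against the density $F_a'$ of $U_a$ and summing over $a$, $b$ and $k$ proves the claim.
\end{proof}

\end{document}
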